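\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\d{\,\mathrm{d}}
\def\p{\partial}
\def\1{\mathbf{1}}
\newcommand{\saw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On the synchronization of the excitatory NNLIF neuron model with transmission delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the excitatory nonlinear noisy integrate-and-fire model with delay have been expected to converge either to an equilibrium or to a plateau distribution. We prove that there is a third behavior. For all reset and firing potentials and every positive delay there is an interval of connectivities for which an open set of initial data converges exponentially fast to a periodic train of Dirac pulses. In each pulse almost the whole network fires at once. The firing rate thus blows up in infinite time while its time averages stay bounded, and infinitely many firing patterns coexist. We also show that every equilibrium with a high enough firing rate is linearly unstable, and that the activity may grow exponentially without the formation of a plateau.
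\end{abstract}

\tableofcontents

\section{Introduction and main results}

The nonlinear noisy leaky integrate-and-fire (NNLIF) model was introduced in \cite{BH,B} to understand when a large network of noisy neurons fires rhythmically. This article answers that question for excitatory networks whose connectivity is close to the distance between reset and threshold. A survey of the mathematical theory can be found in \cite{CaRo}.

The unknown is the probability density $p(v,t)$ of neurons with voltage $v\le V_F$ at time $t\ge0$. It solves
\begin{equation}\label{eq:NNLIF}
\begin{gathered}
\p_tp+\p_v\big[(-v+bN(t-d))p\big]-\p_v^2p=\delta_{V_R}N(t),\\
p(V_F,t)=0,\qquad N(t):=-\p_vp(V_F,t).
\end{gathered}
\end{equation}
Neurons fire at the threshold $V_F$ and restart from $V_R<V_F$. Their firing rate $N$ acts on the network after a delay $d$, with connectivity $b$. We always take $b>0$ and $d>0$, and we write
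\[
L:=V_F-V_R,\qquad \ell:=L/2,\qquad V_M:=(V_R+V_F)/2 .
\]

An \emph{initial datum} is a pair $(p_0,N_0)$. Here $p_0$ is a continuous probability density, of class $\mathcal C^1$ on $(-\infty,V_R]$ and on $[V_R,V_F]$, with $p_0(V_F)=0$. The function $N_0\ge0$ is continuous on $[-d,0]$, with $N_0(0)=-p_0'(V_F)$. We require the norm $\sup_v e^{v^2/8}(|p_0|+|p_0'|)+\|N_0\|_\infty$ to be finite, and ``open'' refers to this norm. Since $d>0$, each datum has a unique global classical solution \cite{CRSS}; see also \cite{CGGS}.

The equilibria correspond to the solutions $\mu=bN_\infty>0$ of
\begin{equation}\label{eq:I}
b=\mu I(\mu),\qquad I(\mu):=\int_0^\infty e^{-s^2/2-s\mu}\,\frac{e^{sV_F}-e^{sV_R}}{s}\d s ,
\end{equation}
so there are none for $b>b_e:=\sup_{\mu>0}\mu I(\mu)$ \cite{CCP}.

\medskip
C\'aceres, Ca\~nizo and Ramos-Lora \cite{CCR} collected the behavior expected from simulations \cite{CR,CCR2}. For $b>0$ and $d>0$ it is the following.
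\begin{itemize}
\item[(E1)] If $b>b_e$, solutions tend to the \emph{plateau}, the uniform distribution on $[V_R,V_F]$.
\item[(E2)] If $L<b<b_e$, solutions tend to the lower equilibrium or to the plateau.
\item[(E3)] If $b<L$, the equilibrium is stable for every delay and attracts all solutions.
\end{itemize}
There are no oscillations in this list. They have been seen numerically after adding a refractory period \cite{CS}, but delay alone has been thought insufficient to produce them in excitatory networks; see \cite[Section 1.1]{RiS}.

Let us recall what is known rigorously. Convergence to equilibrium holds for small $|b|$ under conditions on the data \cite{CPSS,CRSS,CCR}. There are no periodic solutions when $V_F\le0$ and $b>L$ \cite{CRSS,RS}. For general $b$, linear stability is characterized in \cite{CCR} by the zeros of an analytic function. For inhibitory networks, global convergence without delay was recently proved in \cite{Bh}, and oscillations over finitely many delay intervals, in the limit $d\to\infty$, in \cite{RiS}.

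\medskip
We show that this list is incomplete \emph{for every choice of $V_R$, $V_F$ and $d$}. The missing solutions have a firing rate which is a measure, so we describe them by the stochastic equation of a typical neuron, as is done for $d=0$ in \cite{DIRT}. Given a nonnegative Radon measure $\nu$ on $\R$, a starting time $s$ and a Brownian motion $B$, consider
\begin{equation}\label{eq:SDE}
V_t=V_s-\int_s^tV_r\d r+b\,\nu\big((s-d,t-d]\big)+\sqrt2\,(B_t-B_s)-LJ_t .
\end{equation}
The spike count $J_t$ is the number of levels $V_F+iL$, $i=0,1,\dots$, reached or exceeded by $V+LJ$ during $[s,t]$.

If $\nu=N\d t$ comes from a classical solution and $V_s$ has law $p(\cdot,s)$, then $V_t$ has law $p(\cdot,t)$ and $\E J_t=\int_s^tN$. Indeed, both laws satisfy Duhamel's formula for the process killed at $V_F$, and integrating it in $v$ gives the same uniquely solvable renewal equation for both firing rates.

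\begin{dfn}
A \emph{pulse train} consists of a $d$-periodic family of probability densities $p_*(\cdot,t)$ and a $d$-periodic measure $\nu$ which has atoms, such that in \eqref{eq:SDE}, if $V_s$ has law $p_*(\cdot,s)$, then $V_t$ has law $p_*(\cdot,t)$ and $\E J_t=\nu((s,t])$ for all $t\ge s$. A \emph{pattern} is an increasing sequence $(t_j)_{j\in\Z}$ with $t_0=0$ and $t_{j+q}=t_j+d$ for some $q\ge1$. Its gaps are $h_j:=t_{j+1}-t_j$.
\end{dfn}

Let $\gamma_M$ be the probability density on $[V_R,V_F]$ proportional to $e^{-(v-V_M)^2/2}$. Our main result is the following.

\begin{thm}[Synchronization]\label{thm:main}
Let $V_R<V_F$ and $\varepsilon>0$. There exist $\eta,h>0$ and $\Lambda>1$, independent of $b$ and $d$, with the following property. Take $d>0$, $b>0$, $0<\vartheta\le h$ and a pattern such that
\begin{equation}\label{eq:pattern}
h_j\le h,\qquad |b-L-V_Mh_j|\le\eta h_j\qquad\text{for all }j .
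\end{equation}
Then there is a nonempty open set $\mathcal U$ of initial data such that, for each solution starting in $\mathcal U$, there are times $\tau_j\in[t_j,t_j+\vartheta h_j]$ with $\tau_{j+q}=\tau_j+d$, a pulse train $(p_*,\nu)$, and constants $C_*,c>0$, for which the following holds.
\begin{enumerate}
\item The atoms of $\nu$ are exactly the $\tau_j$. Moreover $|\nu(\{\tau_j\})-1|\le\varepsilon$, $\nu((\tau_j,\tau_{j+1}))\le\varepsilon$, and $\|p_*(\cdot,t)-\gamma_M\|_1\le\varepsilon$ for all $t$.
\item If $s<t$ are not among the $\tau_j$, then $p(\cdot,t+kd)\to p_*(\cdot,t)$ in $L^1$ as $k\to\infty$, and
\[
\Big|\int_{s+kd}^{t+kd}N-\nu((s,t])\Big|+\sup_v\Big|\int_{-\infty}^v\big(p(\cdot,t+kd)-p_*(\cdot,t)\big)\Big|=O(e^{-ckd}).
\]
\item With $\sigma_j:=C_*\Lambda^{-\tau_j/d}$ we have $\int_{\tau_j-\sigma_j}^{\tau_j+\sigma_j}N\ge1-\varepsilon$ for all large $j$.
\item Two solutions starting in $\mathcal U$ with the same $(\tau_j)$ have the same limit $(p_*,\nu)$.
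\end{enumerate}
\end{thm}

By point 3 the peaks of $N$ grow exponentially, although its averages over a period converge. The delay therefore postpones the blow-up of the undelayed equation \cite{CCP,RS} to infinite time, but does not remove it. Condition \eqref{eq:pattern} can be met for any potentials and any delay.

\begin{cor}\label{cor:all}
Let $V_R<V_F$, $d>0$ and $\varepsilon>0$. There is $\beta_0>0$ such that the conclusions of Theorem \ref{thm:main} hold, for a suitable pattern, for every
\[
b\in(L,L+\beta_0)\ \text{ if }V_M>0,\qquad b\in(L-\beta_0,L)\ \text{ if }V_M<0,
\]
and for every $b\in(L-\beta_0,L+\beta_0)$ if $V_M=0$. For each such $b$, infinitely many pulse trains, different up to time translation, are limits of classical solutions.
\end{cor}

\begin{proof}
Take $h_j=d/q$. If $V_M\ne0$, let $q$ be an integer nearest to $V_Md/(b-L)$. Then $q\to\infty$ as $b\to L$, and $|b-L-V_Md/q|\le|b-L|/(2q)$. If $V_M=0$, fix $q>1+d/h$. In both cases \eqref{eq:pattern} holds with strict inequalities for $b$ close to $L$. We may then move $t_1,\dots,t_{q-1}$ in an open set and take $\vartheta$ as small as we wish.
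\end{proof}

If $V_M>0$ then $b_e>L$, because $\mu I(\mu)=L+LV_M/\mu+O(\mu^{-2})$. Hence (E2) is false, in particular for the values $V_R=1$, $V_F=2$ used in \cite{CCR}. If $V_M\le0$ the global convergence in (E3) is false. Local stability can fail as well.

\begin{thm}[Instability at high firing rates]\label{thm:unstable}
Let $V_R<V_F$ and $d>0$. There is $\mu_0$ such that, for every equilibrium with $bN_\infty\ge\mu_0$, the characteristic function $\Phi_d$ of \cite{CCR} has a zero with positive real part. Assume in addition that
\begin{equation}\label{eq:driven}
V_F\le0,\qquad\text{or}\qquad V_M\le0\ \text{ and }\ L^2\le12 .
\end{equation}
Then $b_e=L$, and for $b<L$ close to $L$ no equilibrium is linearly stable.
\end{thm}

For $V_R=-V_F$ and $V_F\le\sqrt3$, Corollary \ref{cor:all} now gives pulse trains with $b>b_e$, against (E1). Our last result shows that a plateau need not form even when the averaged activity diverges. Define
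\begin{equation}\label{eq:Gamma}
Z_\pm:=\int_{-\ell}^{\ell}e^{\pm y^2/2}\d y,\qquad \Gamma:=\frac{L^2}{Z_+Z_-}.
\end{equation}
The Cauchy--Schwarz inequality gives $\Gamma<1$.

\begin{thm}[Growing pulses]\label{thm:growing}
Let $V_R=-V_F$, $d>0$, and $b=nL<L/\Gamma$ for an integer $n\ge2$. There are $q\ge1$ and a nonempty open set of data for which
\[
\int_{kd}^{(k+1)d}N=qn^k+O(1),\qquad \inf_{t\ge0}\big\|p(\cdot,t)-L^{-1}\1_{[V_R,V_F]}\big\|_1>0 .
\]
As $V_F\to\infty$ we have $b_e\le(e^{-1}+o(1))L/\Gamma$, so this happens for some $b>2b_e$.
\end{thm}

These results have limits. We give no useful lower bound on $\beta_0$. For $L=1$ one has $\Gamma\approx0.9986$, and our proof then yields a very short interval. For $V_R=1$, $V_F=2$ we do not contradict (E1) or (E3), and we do not classify all solutions.

\medskip
The mechanism is seen by reading the voltage modulo $L$, so that the reset disappears and the input becomes a rotation of a circle. A pulse in which every neuron fires once returns after time $d$ as a rotation by $b\approx L$. This makes every neuron fire once more and leaves the distribution on the circle almost unchanged. If pulses are frequent, the neurons have no time to fall below $V_R$, and between pulses they follow an Ornstein--Uhlenbeck process on the circle. Its invariant density $\gamma_M$ is above $1/L$ at the center, which sharpens the pulses. It is below $1/L$ at the threshold, and errors between pulses are damped. The total gain for these errors is exactly $\Gamma$, whatever the delay.

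Some of these ideas have a history in physics. Brunel \cite{B} described a ``synchronous regular'' state of excitatory networks with sharp delays, by simulation and formal linear analysis. Phase locking in finite noiseless networks with delay is studied in \cite{G}, and the sharpening of pulses along feed-forward chains in \cite{DGA}. The number $\Gamma$ is the Lifson--Jackson effective diffusivity \cite{LJ} of the process on the circle. Instantaneous firing of a macroscopic fraction of neurons has been studied rigorously for $d=0$ \cite{DIRT,DPSZ} and in a related model with refractoriness \cite{ST}. We know of no earlier proof of synchronization, or of sustained oscillations, for \eqref{eq:NNLIF} with $b,d>0$.

\medskip
Section \ref{sec:linear} contains estimates valid for any nonnegative input. We show in Section \ref{sec:trap} that pulses persist, in Section \ref{sec:conc} that they concentrate, and in Section \ref{sec:conv} that the solution converges. Section \ref{sec:unstable} treats the linearized equation. Unless otherwise stated, $C$, $c_0$ and the constants in $O(\cdot)$ depend only on $V_R$, $V_F$ (and on $n$ in Section \ref{sec:trap}). The letter $C_*$ denotes constants which may depend on all parameters and on the solution.

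\section{Estimates for a given input}\label{sec:linear}

We write
\[
\mu(t):=bN(t-d)\ge0,\qquad \Theta(t):=\int_0^t\mu,\qquad m(t):=\int(v-V_M)\,p\d v .
\]
Let $\T:=\R/L\Z$, and let $\saw y\in[-\ell,\ell)$ be the representative of $y$ modulo $L$. For a function $u$ on $\R$ put $u^\sharp(y):=\sum_{i\in\Z}u(y+iL)$. We extend $p$ by zero and call $\rho:=p^\sharp$ the \emph{wrapped density}. On the whole line,
\begin{equation}\label{eq:line}
\p_tp=\p_v^2p+\p_v[(v-\mu)p]+N(\delta_{V_R}-\delta_{V_F}).
\end{equation}
The two Dirac masses cancel after wrapping. Wrapping \eqref{eq:line}, and testing it against $v-V_M$, gives
\begin{equation}\label{eq:rho}
\p_t\rho+\mu\,\p_v\rho=\p_v^2\rho+\p_v(vp)^\sharp,\qquad m'=\mu-V_M-m-LN .
\end{equation}

\subsection{Bounds on the density and on the firing rate}

\begin{lem}[Density below the reset]\label{lem:tail}
Let $\kappa>0$, $\Xi(t):=(\kappa^2+\kappa V_R+1)t-\kappa\Theta(t)$ and $A_\kappa:=\sup_{x\ge0}e^{\kappa x}p_0(V_R-x)$. Then for $x,t\ge0$,
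\[
p(V_R-x,t)\le e^{-\kappa x}\max\Big\{A_\kappa e^{\Xi(t)},\ \sup_{s\le t}p(V_R,s)e^{\Xi(t)-\Xi(s)}\Big\}.
\]
\end{lem}

\begin{proof}
For $x>0$ the function $u(x,t)=p(V_R-x,t)$ solves $u_t=u_{xx}+(\mu-V_R+x)u_x+u$, and $e^{\Xi(t)-\kappa x}$ is a supersolution. Apply the maximum principle on $[0,t]$.
\end{proof}

\begin{lem}[Uniform bounds]\label{lem:bounds}
The quantities $\int v^2p$ and $\|\rho\|_\infty$ are bounded for $t\ge0$ by a constant which depends only on $V_R$, $V_F$ and their initial values.
\end{lem}

\begin{proof}
Let $D=(V_R-v)_+$. Since $\mu\ge0$,
\[
\frac{\mathrm d}{\mathrm dt}\int D^2p\le2+2\int vDp\le C-\int D^2p ,
\]
which bounds the second moment. By Lemma \ref{lem:tail}, $\rho$ is bounded on bounded time intervals. In the variable $v-\Theta(t)$, the first equation in \eqref{eq:rho} is the heat equation on $\T$ with source $\p_v(vp)^\sharp$. We have $\|(vp)^\sharp\|_2^2\le\|\rho\|_\infty\int v^2p$, and the derivative of the heat kernel has $L^2(\T)$ norm at most $Ct^{-3/4}e^{-c_0t}$. Duhamel's formula shows that $M=\sup_{[0,T]}\|\rho\|_\infty$ satisfies $M\le\|\rho(0)\|_\infty+C(M\sup_t\int v^2p)^{1/2}$.
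\end{proof}

The next estimate needs no upper bound on $\mu$, which matters because the input will be unbounded.

\begin{lem}[Lower bound on the firing rate]\label{lem:flux}
There are $c_1,C>0$ such that the following holds. Let $0<\alpha\le L/4$ and $0<t-s\le c_1\alpha^2$. Assume that $\Theta(t)-\Theta(s)=\alpha$, that $\mu\ge\mu_-\ge0$ on $[s,t]$, and that $p(\cdot,s)\ge\rho_0\ge0$ on $[V_F-2\alpha,V_F-\alpha/2]$. Then
\[
N(t)\ge\rho_0\Big(\max\Big\{\Big(1-C\frac{t-s}{\alpha^2}\Big)\mu_-,\ \frac{c_1}{\sqrt{t-s}}\Big\}-|V_F|\Big).
\]
\end{lem}

\begin{proof}
Shift time so that $s=0$, and put $u_0(y)=p(V_F-y,0)$. We bound $p$ from below by the density of the neurons which have not fired. Until the first spike,
\[
Y_r:=e^r(V_F-V_r)=Y_0-D(r)+\sqrt2\,\widehat B_{\sigma(r)},
\]
where $D(r)=\int_0^re^{r'}(\mu-V_F)\d r'$, $\sigma(r)=(e^{2r}-1)/2$, and $\widehat B$ is a Brownian motion. Note that $\mathrm dD/\mathrm d\sigma\ge\bar\mu:=e^{-t}\mu_--|V_F|$. From now on $D=D(t)$ and $\sigma=\sigma(t)$.

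Condition on $Y_t=z$ and $Y_0=z+D+\xi$. Read backwards in time, $Y$ lies above a Brownian bridge from $z$ to $z+\bar\mu\sigma+\xi$. This bridge stays positive with probability $1-\exp(-z(z+\bar\mu\sigma+\xi)_+/\sigma)$. Hence, with $z=e^tx$ and $\xi$ a centered Gaussian of variance $2\sigma$,
\[
p(V_F-x,t)\ge e^t\,\E\Big[u_0(z+D+\xi)\big(1-e^{-z(z+\bar\mu\sigma+\xi)_+/\sigma}\big)\Big].
\]
Divide by $x$ and let $x\to0$, using Fatou's lemma. If $c_1$ is small then $|D-\alpha|\le\alpha/4$, so
\[
N(t)\ge\rho_0\,\E\big[(\bar\mu+\xi/\sigma)_+\,;\ |\xi|\le\alpha/4\big].
\]
By symmetry the expectation is at least $\bar\mu\,\mathbb P(|\xi|\le\alpha/4)$, and this probability is at least $1-32\sigma/\alpha^2$. The expectation is also at least $\E[\xi_+/\sigma;\,|\xi|\le\alpha/4]-|V_F|\ge c_1t^{-1/2}-|V_F|$.
\end{proof}

\subsection{The Fokker--Planck equation on the circle}

Let $S_t$ be the semigroup of $\p_tu=\p_y^2u+\p_y(\saw yu)$ on $\T$. Its equilibrium is the Lipschitz function $\gamma(y):=e^{-\saw y^2/2}/Z_-$. The point $\ell\in\T$ plays the role of the threshold. Define
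\[
\phi(\cdot,t):=S_t^*\saw\cdot,\qquad g_\delta(t):=\sup_{|y-\ell|\le\delta}|\p_y\phi(y,t)| .
\]

\begin{lem}[Gain of the circle equation]\label{lem:circle}
We have $\|S_tu\|_\infty\le C\|u\|_\infty$, and $\|S_tu\|_2\le Ce^{-c_0t}\|u\|_2$ if $\int u=0$. Also,
\begin{gather*}
\|S_t\p_yu\|_\infty\le Ct^{-3/4}e^{-c_0t}\|u\|_2,\qquad \|S_t\p_yu\|_2\le Ct^{-3/4}e^{-c_0t}\|u\|_1,\\
\|\p_y\phi(t)\|_\infty\le Ct^{-1/2}e^{-c_0t}.
\end{gather*}
Finally,
\begin{equation}\label{eq:gain}
\lim_{\delta\to0}\ L\gamma(\ell)\Big(1+\int_0^\infty g_\delta\d t\Big)=\Gamma .
\end{equation}
\end{lem}

\begin{proof}
The semigroup is positive, fixes $\gamma$, and is self-adjoint in $L^2(1/\gamma)$. It has a spectral gap because $\gamma$ is bounded above and below. This gives the first two bounds. The drift is bounded, so for $t\le1$ Duhamel's formula around the heat semigroup and a singular Gronwall inequality give the smoothing bounds of the heat equation. They also show that $\p_y\phi(t)$ is continuous on $\T$ for $t>0$. For $t\ge1$ we compose with the spectral gap estimate.

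The function $\phi$ is odd and periodic, so it vanishes at $0$ and $\ell$ for $t>0$. By the maximum principle it is nonnegative on $[0,\ell]$. Therefore $\p_y\phi(\ell,t)\le0$ for all $t>0$. Now $F=\int_0^\infty\phi\d t$ solves $F''-yF'=-y$ on $(-\ell,\ell)$ with $F(\pm\ell)=0$, so $F'=1-Le^{y^2/2}/Z_+$. By dominated convergence,
\[
1+\int_0^\infty g_\delta\d t\longrightarrow1-F'(\ell)=Le^{\ell^2/2}/Z_+ ,
\]
which is \eqref{eq:gain}.
\end{proof}

\section{Persistence of the pulses}\label{sec:trap}

This section serves both Theorems \ref{thm:main} and \ref{thm:growing}. Fix an integer $n\ge1$ with $n\Gamma<1$ and a pattern, and set $s_j:=n^{\lfloor j/q\rfloor}$ and $\lambda:=b/L$. We assume that
\begin{equation}\label{eq:pattern-n}
h_j\le h,\qquad 0<\vartheta\le h,\qquad |(b-nL)s_j-V_Mh_j|\le\eta h_j\qquad\text{for all }j\ge0 .
\end{equation}
For $n=1$ this is \eqref{eq:pattern}. It implies $\lambda=n+O(h)$.

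We call $W_j:=[t_j,t_j+\vartheta h_j)$ the \emph{windows}, $W$ their union, and the components of $W^c$ the \emph{pauses}. The set $W$ has measure at most $3h$ in any unit interval. Let $a$ be the right-continuous function with $a(0)=0$ such that
\begin{equation}\label{eq:a}
a'=\mu-V_M-a\1_{W^c},\qquad a\text{ jumps by }-Ls_j\text{ at the right end of }W_j .
\end{equation}
It measures how far the input is from making exactly $s_j$ turns in $W_j$. Define
\begin{equation}\label{eq:frame}
\begin{gathered}
P(y,t):=p(y+V_M+a(t),t),\qquad Q:=P^\sharp,\\
w:=a-m=-\int yP\d y,\qquad E(t):=a(t+d)-\lambda w(t).
\end{gathered}
\end{equation}
The jumps of $a$ are multiples of $L$, so $Q$ has no jumps. By \eqref{eq:rho},
\begin{equation}\label{eq:Q}
\p_tQ=\p_y^2Q+\p_y(\saw yQ)-\p_yf,\qquad f:=(\zeta P)^\sharp,\qquad \zeta:=\saw y-y-a\1_W .
\end{equation}
During pauses $w=\int_\T f-\int_\T\saw yQ$. Duhamel's formula turns this into
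\begin{equation}\label{eq:w}
w(t)=\int_\T f(t)-\int_\T\phi(t)\,Q(0)-\int_0^t\!\!\int_\T\p_y\phi(t-s)\,f(s)\d y\d s .
\end{equation}

Let $\mathcal U$ be the set of data such that
\begin{equation}\label{eq:U}
\sup_{[0,d]\setminus W}|a|<\eta,\qquad \|Q(0)-\gamma\|_\infty<\eta,\qquad \sup_{x\ge0}e^{x/\sqrt h}p_0(V_R-x)<3\gamma(0).
\end{equation}
The first condition involves only $N_0$, and all three are open.

The set $\mathcal U$ is nonempty if $h$ is small in terms of $\eta$. Let $\mu$ on $[0,d]$ consist of one smooth bump inside each window, with the mass that makes $a=0$ just after the jump. Then $|a|\le|V_M|h$ during pauses. Let $\chi_0$ increase smoothly from $0$ to $1$ on $[V_R-\sqrt h,V_R]$, and put $p_0(v)=\gamma(v-V_M)(\chi_0(v)-\chi_0(v-L))$. Then $Q(0)=\gamma$, the third condition holds, and $p_0'(V_F)=0=N_0(0)$.

\begin{prp}[Trapping]\label{prp:trap}
Let $\delta>0$ be small enough, $\eta$ small enough in terms of $\delta$, and $h$ small enough in terms of $\eta$; none of these conditions involves $d$ or the pattern. Under \eqref{eq:pattern-n}, every solution starting in $\mathcal U$ satisfies $|a|\le\delta$ during all pauses. Moreover, for all $t,x\ge0$,
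\begin{equation}\label{eq:trap}
|E(t)|\le\delta,\qquad p(V_R-x,t)\le Ce^{-x/\sqrt h},\qquad \|Q(t)-\gamma\|_\infty\le C\sqrt\delta .
\end{equation}
\end{prp}

\begin{proof}
By Lemma \ref{lem:bounds}, $|m|+\|\rho\|_\infty\le C$ for all times.

\medskip\noindent\textbf{Step 1. The feedback relation.}
From \eqref{eq:rho} and \eqref{eq:a}, $w'=-w\1_{W^c}+m\1_W+LN$ between jumps. Since $W$ is $d$-periodic and $\mu(t+d)=\lambda LN(t)$, the firing rate cancels in the equation for $E$:
\begin{equation}\label{eq:E}
E'=-V_M-E\1_{W^c}-\lambda m\1_W .
\end{equation}
At the right end of $W_j$, $E$ jumps by $\lambda Ls_j-Ls_{j+q}=(b-nL)s_j=V_Mh_j+O(\eta h_j)$. Therefore
\[
E(t_{j+1})=e^{-(1-\vartheta)h_j}E(t_j)+O\big((\eta+h)h_j\big).
\]
Also $E(0)=a(d)+\lambda m(0)=O(\eta+\sqrt h)$. We conclude that $|E|\le C(\eta+\sqrt h)$ for all $t\ge0$.

\medskip
We now argue by induction. Assume that $|a|\le\delta$ on $[0,kd]\setminus W$, which holds for $k=1$, and let $t\le kd$.

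\medskip\noindent\textbf{Step 2. Few neurons are below the reset.}
By \eqref{eq:a}, $\Theta$ increases by at least $L/2$ on each window in $[0,kd]$. Every interval of length $2h$ contains a window, so $\Theta(t)-\Theta(s)\ge\frac L2\lfloor(t-s)/(2h)\rfloor$. Apply Lemma \ref{lem:tail} with $\kappa=h^{-1/2}$. For small $h$,
\[
\Xi(t)-\Xi(s)\le\frac{2(t-s)}h-4\Big\lfloor\frac{t-s}{2h}\Big\rfloor\le4 ,
\]
and we obtain the second bound in \eqref{eq:trap}.

\medskip\noindent\textbf{Step 3. The shape of the density.}
Write $v=y+V_M+a$. At all times $|\zeta|\le2L+(V_R-v)_+$, so the region $v<V_R$ contributes $O(\sqrt h)$ to $\int(|\zeta|+\zeta^2)P$. During a pause, and for $v\in[V_R,V_F]$, $\zeta$ vanishes except on an interval of length $|a|$, where $|\zeta|=L$. In $\T$ this interval lies within distance $\delta$ of $\ell$. Hence
\[
\|f\|_2^2\le\|\rho\|_\infty\int\zeta^2P\le C(\delta+\sqrt h+\1_W).
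\]
By \eqref{eq:Q} and Lemma \ref{lem:circle}, $\|Q(t)-\gamma\|_\infty\le C(\eta+\sqrt\delta+h^{1/4})\le C\sqrt\delta$.

\medskip\noindent\textbf{Step 4. Closing the induction.}
By Step 3 we can write $f=f_1+f_2$, where $f_1$ is supported within distance $\delta$ of $\ell$ and
\[
\|f_1\|_1\le L\delta\big(\gamma(\ell)+C\sqrt\delta\big),\qquad \|f_2\|_1\le C(\sqrt h+\1_W).
\]
We insert this in \eqref{eq:w} and use $\int\phi(t)\gamma=0$. With Step 1, for $t$ in a pause,
\[
|a(t+d)|\le n\,L\big(\gamma(\ell)+C\sqrt\delta\big)\Big(1+\int_0^\infty g_\delta\Big)\,\delta+C(\eta+\sqrt h).
\]
By \eqref{eq:gain} the coefficient of $\delta$ tends to $n\Gamma<1$ as $\delta\to0$. The right hand side is thus at most $\delta$ when $\eta$ and $h$ are small. This is the induction hypothesis for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
Here $V_M=0$ and $b=nL$, so \eqref{eq:pattern-n} holds with $h_j=d/q$ and $q\ge d/h$. Integrating \eqref{eq:a} over $[(k+1)d,(k+2)d]$ gives $b\int_{kd}^{(k+1)d}N=qLn^{k+1}+O(1+d)$. Wrapping does not increase the $L^1$ norm. So the distance from $p$ to the plateau is at least $\|\gamma-1/L\|_1-C\sqrt\delta$, which is positive for small $\delta$.

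For the last claim we split \eqref{eq:I} at $s=1$ and use $\mu e^{-s\mu}\le1/(es)$. As $\ell\to\infty$,
\[
b_e\le2\sinh\ell+\frac1e\int_1^\infty\frac{e^{s\ell-s^2/2}}{s^2}\d s\sim\frac{\sqrt{2\pi}\,e^{\ell^2/2}}{e\,\ell^2},\qquad
\frac L\Gamma=\frac{Z_+Z_-}{2\ell}\sim\frac{\sqrt{2\pi}\,e^{\ell^2/2}}{\ell^2}.\qedhere
\]
\end{proof}

\section{Concentration of the pulses}\label{sec:conc}

From now on $n=1$. Since $L\gamma(0)>1$, we can fix $\Lambda>1$ and $r\in(0,L/8)$, depending only on $L$, such that $L\gamma(y)\ge\Lambda^3$ for $|y|\le4r$.

\begin{prp}[Exponential sharpening]\label{prp:conc}
Let $\varepsilon>0$, and in Proposition \ref{prp:trap} take $\delta$ small in terms of $\varepsilon$. For each solution starting in $\mathcal U$ there are $\tau_j\in W_j$ with $\tau_{j+q}=\tau_j+d$, and $\sigma_j=C_*\Lambda^{-\tau_j/d}$, such that for large $j$,
\[
|a(t)-L\1_{t\ge\tau_j}|\le\varepsilon/2\qquad\text{for }t\in W_j\text{ with }|t-\tau_j|\ge\sigma_j .
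\]
\end{prp}

\begin{proof}
Fix $0\le j<q$. For $t\in W_j$ let $\theta_k(t):=\Theta(t+kd)-\Theta(t_j+kd)$. This function is continuous and nondecreasing, goes from $0$ to $L+O(\delta)$, and satisfies $a(t+kd)=\theta_k(t)+O(\delta)$.

\medskip\noindent\textbf{Step 1. The pulse map.}
By \eqref{eq:trap}, at all times
\[
m=\int_\T\saw{y+a}\,Q\d y+O(\sqrt h)=\int_\T\saw{y+a}\,\gamma\d y+O(\sqrt\delta).
\]
The last integral vanishes at $a=0$ and has derivative $1-L\gamma(\ell-a)$ with respect to $a$. Since $a(t+d)=\lambda(a-m)(t)+E(t)$, we obtain
\begin{equation}\label{eq:map}
\theta_{k+1}(t)=\Pi(\theta_k(t))+O(\sqrt\delta),\qquad \Pi(\theta):=L\int_0^\theta\gamma(\ell-y)\d y .
\end{equation}
The map $\Pi$ is increasing and fixes $0$, $\ell$ and $L$. It is strictly convex on $[0,\ell]$ and strictly concave on $[\ell,L]$. Its iterates therefore tend to $0$ on $[0,\ell)$ and to $L$ on $(\ell,L]$.

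Let $D_k:=\{t\in W_j:|\theta_k(t)-\ell|\le r\}$, a nonempty compact interval, and let $\alpha:=r(1-1/\Lambda)$. Since $\Pi'\ge\Lambda^3$ on $[\ell-r,\ell+r]$, equation \eqref{eq:map} gives, for small $\delta$,
\begin{equation}\label{eq:nested}
|\theta_k(t)-\ell|\le r-\alpha\qquad\text{for all }t\in D_{k+1}.
\end{equation}
In particular $D_{k+1}\subset D_k$.

\medskip\noindent\textbf{Step 2. Growth of the input on $D_k$.}
Let $\mu_k:=\min_{t\in D_k}\mu(t+kd)$ and take $t\in D_{k+1}$. By \eqref{eq:nested} there is $s\in D_k$, $s<t$, with $\theta_k(t)-\theta_k(s)=\alpha$. For $x\in[\alpha/2,2\alpha]$ the bound below the reset in \eqref{eq:trap} gives
\[
p(V_F-x,s+kd)\ge Q\big(\ell-x-a(s+kd),\,s+kd\big)-Ce^{-\alpha/(2\sqrt h)} .
\]
The first argument of $Q$ lies in $[-4r,4r]$. Hence the right hand side is at least $\Lambda^2/b$ when $\delta$ and $h$ are small. We have $t-s\le h$ and $\mu(t+(k+1)d)=bN(t+kd)$, so Lemma \ref{lem:flux} yields
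\[
\mu_{k+1}\ge\Lambda^2\Big(\max\big\{(1-Ch)\mu_k,\ c_1h^{-1/2}\big\}-|V_F|\Big)\ge\Lambda\max\{\mu_k,1\}
\]
for small $h$. Thus $\mu_k\ge\Lambda^k$ and $|D_k|\le2r\Lambda^{-k}$ for $k\ge1$. The intervals $D_k$ shrink to a point, which we call $\tau_j$.

\medskip\noindent\textbf{Step 3. The rest of the pulse.}
Choose $k_0$ such that $\Pi^{k_0}(\ell-r)\le\varepsilon/8$ and $\Pi^{k_0}(\ell+r)\ge L-\varepsilon/8$. If $\delta$ is small in terms of $k_0$ and $\varepsilon$, then \eqref{eq:map} gives $\theta_{k+k_0}\le\varepsilon/4$ to the left of $D_k$, and $\theta_{k+k_0}\ge L-\varepsilon/4$ to the right of $D_k$. This proves the claim.
\end{proof}

\section{Convergence to a pulse train}\label{sec:conv}

The estimates of Section \ref{sec:trap} contain small fixed errors, so they do not give convergence. We now compare two solutions. The dynamics expands differences inside the pulses, so we use a norm with a weight that is singular at the $\tau_j$.

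\subsection{A frame adapted to the limiting times}

Let $\varepsilon$ be small and $h\le\varepsilon^3$. We replace $a$ by the solution of
\begin{equation}\label{eq:anew}
a'=\mu-V_M-a,\qquad a(0)=0,\qquad a\text{ jumps by }-L\text{ at each }\tau_j ,
\end{equation}
and define $P,Q,w,E$ again by \eqref{eq:frame}. The function $a_{\rm old}-a-L\sum_j\1_{W_j\cap[\tau_j,\infty)}$ is continuous and solves $x'=-x+O(\1_W)$, so it is $O(h)$.

We call the intervals $(\tau_j-\sigma_j,\tau_j+\sigma_j)$ the \emph{cores}. By Propositions \ref{prp:trap} and \ref{prp:conc}, $a$ is bounded, and for large times
\begin{equation}\label{eq:small}
\|Q-\gamma\|_\infty\le\varepsilon,\qquad |a|\le\varepsilon\ \text{ outside the cores}.
\end{equation}
With $\mathcal Au:=\p_y^2u+\p_y(yu)$, the density $P$ now satisfies
\begin{equation}\label{eq:P}
\p_tP=\mathcal AP+N(\delta_{-\ell-a}-\delta_{\ell-a})\ \text{ for }t\ne\tau_j,\qquad P(y,\tau_j)=P(y-L,\tau_j^-).
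\end{equation}
Equations \eqref{eq:Q} and \eqref{eq:w} hold at all times, with $\zeta=\saw y-y$. Outside the cores, for $0<y<L$, the definition of $f$ reads
\begin{equation}\label{eq:f}
f(y)=L\big(Q(y)\1_{y<\ell}-P(y)\big)+L\sum_{i\ge2}(i-1)P(y-iL).
\end{equation}

Let $\tilde p$ be either another solution starting in $\mathcal U$ with the same $(\tau_j)$, or the translate $p(\cdot,\cdot+d)$, in which case $\tilde a=a(\cdot+d)$. We write $\Delta a=a-\tilde a$, and likewise for the other quantities. Both $E$ and $\tilde E$ solve $E'=-V_M-E$ with jumps $b-L$ at the $\tau_j$. Hence
\begin{equation}\label{eq:loop}
\Delta a(t+d)=\lambda\,\Delta w(t)+e^{-t}\Delta E(0).
\end{equation}

For $0<\beta\le1/16$ define the $d$-periodic weight
\[
\omega(t):=\Big(\frac{\tau_{j+1}-\tau_j}{\min\{t-\tau_j,\ \tau_{j+1}-t\}}\Big)^{\beta}\qquad\text{for }\tau_j<t<\tau_{j+1}.
\]
We have $\omega\ge1$, and $\|\omega-1\|_{L^8(t,t+1)}\to0$ as $\beta\to0$, uniformly in $t$ and in the pattern.

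\begin{prp}[Contraction]\label{prp:contraction}
If $\varepsilon$ and $\beta$ are small enough, depending only on $V_R$ and $V_F$, there are $c,C_*>0$ such that
\[
|\Delta a(t)|+\|\Delta P(t)\|_1\le C_*e^{-ct}\omega(t)\qquad\text{for all }t\ge0,\ t\notin\{\tau_j\}.
\]
\end{prp}

Below, $o(1)$ denotes a quantity which tends to $0$ as $\varepsilon,\beta,c\to0$, uniformly in everything else. The two lemmas which follow concern times large enough for \eqref{eq:small} to hold and for the cores to be disjoint.

\subsection{Dependence on the threshold and crossing of a core}

For $s<t$ between two consecutive cores, let $K(t,s)$ be the evolution operator of $\p_tu=\mathcal Au$ with killing on $\{y\ge\ell-a(r)\}$, $s\le r\le t$. Define $\tilde K$ in the same way from $\tilde a$.

\begin{lem}[Moving the threshold]\label{lem:threshold}
Assume that $|\Delta a|\le A\omega$ on $[s,t]$, and let $u$ be bounded and integrable. Then $(K-\tilde K)(t,s)u=u_1+u_2$, where $u_1$ is supported in $\{|y-\ell|\le C\varepsilon\}$ and
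\[
\|u_1\|_1\le(1+o(1))A\,\omega(t)\sup_{|y-\ell|\le C\varepsilon}|u|,\qquad \|u_2\|_1\le o(1)A\,\omega(t)\|u\|_\infty .
\]
\end{lem}

\begin{proof}
The free process started from $y$ is $e^{s-r}(y+B_{T(r)})$, with $T(r)=e^{2(r-s)}-1$. It survives until time $t$ if and only if $y<-\Sigma$, where
\[
\Sigma:=\max_{s\le r\le t}\big(B_{T(r)}+e^{r-s}(a(r)-\ell)\big).
\]
So, for a given path $B$, only the starting points between $-\Sigma$ and $-\tilde\Sigma$ contribute to $(K-\tilde K)u$.

The function $e^{r-s}(a(r)-\ell)$ has derivative $e^{r-s}(\mu-V_F)$, so adding $|V_F|T(r)$ makes it nondecreasing. Let $r_0$ be the almost surely unique maximizer of $B_{T(r)}-|V_F|T(r)$ on $[s,t]$. Then the maximizers in both $\Sigma$ and $\tilde\Sigma$ lie in $[r_0,t]$. Put $X:=(t-s)/(r_0-s)$. The denominator in $\omega$ is concave, so $\omega\le X^\beta\omega(t)$ on $[r_0,t]$. Since $t-s\le2h$,
\[
|\Sigma-\tilde\Sigma|\le e^{2h}A\,\omega(t)\,X^\beta .
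\]
The arcsine law, the Cameron--Martin formula and the Cauchy--Schwarz inequality give $\mathbb P(X>x)\le Cx^{-1/4}$. Hence $\E X^{1/8}\le C$, and $\E X^{2\beta}\le C^{16\beta}=1+o(1)$ by Jensen's inequality.

Let $u_1$ be the contribution of the paths with $\max_r|B_{T(r)}|\le\varepsilon$. For them the relevant starting and final points are $\ell+O(\varepsilon)$, which gives the first bound. The other paths have probability at most $Ch/\varepsilon^2\le C\varepsilon$, and the Cauchy--Schwarz inequality gives the second bound.
\end{proof}

To control the neurons far below the reset we use the weight
\[
\psi(y):=x^2e^x,\qquad x:=(-3\ell/2-y)_+ .
\]
It satisfies
\begin{equation}\label{eq:psi}
\psi''-y\psi'\le C,\qquad \psi(y+L)\le e^{-L}\psi(y),\qquad 1+|y|\le C\psi(y)\ \text{ for }y\le-L .
\end{equation}

\begin{lem}[Crossing a core]\label{lem:core}
Let the superscripts $\pm$ denote evaluation at $\tau_j\pm\sigma_j$. For large $j$,
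\begin{equation}\label{eq:core1}
\int\psi|\Delta P^+|\le e^{-L}\int\psi|\Delta P^-|+C\sigma_j^{1/8}.
\end{equation}
Moreover, on $D:=(-\ell/2,\ell+\varepsilon)$ each of the two solutions has a function $H$ with $\|H\|_\infty\le\varepsilon$ such that
\begin{equation}\label{eq:core2}
\begin{gathered}
\big\|P^+-(Q^+-H)\1_{y<\ell-a^+}\big\|_{L^1(D)}\le C\sigma_j^{1/8},\\
\|\Delta H\|_1\le C\int\psi|\Delta P^-|+C\sigma_j^{1/8}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $G$ be the evolution \eqref{eq:P} across the core with the Dirac masses removed. It includes the shift by $L$, and it is the same operator for both solutions. Compare a neuron $V$ with the process $V^0$ which has the same starting point, input and noise but is never reset. They agree if the neuron does not fire in the core. If it fires, then because $\mu\ge0$, at the end of the core
\[
V^0\ge V\ge V_R-R,\qquad R:=2\sigma_j|V_F|+\sqrt2\,\operatorname{osc}B .
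\]
We have $\mathbb P(R>\sigma_j^{1/4})\le C\sigma_j^{1/2}$, and both densities are bounded. So the two laws differ on $\{v<V_R\}$ by at most $C\sigma_j^{1/4}$ in $L^1$. By \eqref{eq:trap} the integral of $\psi^2$ against either law is bounded. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:core3}
\int_{y<-\ell-a^+}(1+\psi)\,|P^+-GP^-|\le C\sigma_j^{1/8}.
\end{equation}
By \eqref{eq:psi}, $\int\psi|Gu|\le e^{-L}\int\psi|u|+C\sigma_j\|u\|_1$, and \eqref{eq:core1} follows.

Define $H(y):=\sum_{i\ge1}(GP^-)(y-iL)$ on $D$. There $Q^+(y)=\sum_{i\ge0}P^+(y-iL)$, so \eqref{eq:core3} gives the first bound in \eqref{eq:core2}. Only the values of $GP^-$ on $\{y<-\ell+\varepsilon\}$ enter $H$. To reach this set from $\{y>-L\}$, the noise must produce a displacement of at least $\ell/2$ in time $2\sigma_j$. Such starting points contribute $O(\sigma_j)$ to $H$, in $L^1$ and in $L^\infty$. For starting points in $\{y\le-L\}$ we use \eqref{eq:trap} to bound $\|H\|_\infty$, and \eqref{eq:psi} to bound $\|\Delta H\|_1$.
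\end{proof}

\subsection{Proof of Proposition \ref{prp:contraction}}

Take $0<c<\min\{1,\ c_0/2,\ \beta\log\Lambda/d\}$ and $T>0$. With suprema over $0\le t\le T$, define
\begin{gather*}
\mathsf A:=\sup\frac{e^{ct}|\Delta a|}{\omega},\qquad
\mathsf F:=\sup\frac{e^{ct}\|\Delta f\|_1}{\omega},\qquad
\mathsf P:=\sup\frac{e^{ct}\|\Delta P\|_1}{\omega},\\
\mathsf Q:=\sup e^{ct}\|\Delta Q\|_2,\qquad
\mathsf R:=\sup_{t\notin\text{cores}}e^{ct}\int\psi|\Delta P| .
\end{gather*}
These numbers are finite, and the constants below do not depend on $T$. All the differences above are bounded in time. In the cores, and on any initial time interval, we have $1\le C_*e^{-ct}\omega(t)$. So these times contribute at most $C_*$ to $\mathsf A$, $\mathsf F$ and $\mathsf P$. Note also that $\sigma_j^{1/8}\le C_*e^{-c\tau_j}$.

\medskip\noindent\textbf{Step 1. Reduction to $\mathsf F$.}
By \eqref{eq:Q}, Lemma \ref{lem:circle} and H\"older's inequality, $\mathsf Q\le C\mathsf F+C_*$.

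Between cores, $|\Delta P|$ is a subsolution of $\p_tu=\mathcal Au$ on a neighborhood of the support of $\psi$. Hence $\frac{\mathrm d}{\mathrm dt}\int\psi|\Delta P|\le C\|\Delta P\|_1$. The integral of $\omega$ over $(\tau_j,\tau_{j+1})$ is at most $Ch$. Using \eqref{eq:core1} and summing a geometric series, we get $\mathsf R\le Ch\mathsf P+C_*$.

On $(0,L)$ we can solve \eqref{eq:f} for $P$, and on $(-L,0)$ we can use $Q=P^\sharp$. This gives $\mathsf P\le C(\mathsf F+\mathsf Q+\mathsf R)+C_*$. For small $h$ we conclude that
\begin{equation}\label{eq:reduce}
\mathsf P+\mathsf Q\le C\mathsf F+C_*,\qquad \mathsf R\le Ch\mathsf F+C_* .
\end{equation}

\medskip\noindent\textbf{Step 2. The density near the threshold.}
Let $t$ lie between the $j$-th core and the next one, and put $t^+=\tau_j+\sigma_j$. Let $\chi$ be a smooth cutoff, equal to $0$ for $y\le-\ell/2$ and to $1$ for $y\ge-\ell/4$. It vanishes at the reset point. So $\chi P$ solves the killed equation with source
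\[
\mathcal SP:=-2\p_y(\chi'P)+(\chi''-y\chi')P .
\]
Let $u_0:=\chi\,(Q^+-H)\1_D$. By Duhamel's formula and \eqref{eq:core2}, up to an error $O(\sigma_j^{1/8})$ in $L^1$,
\begin{multline}\label{eq:top}
\chi\Delta P(t)=(K-\tilde K)(t,t^+)\tilde u_0+K(t,t^+)\Delta u_0\\
+\int_{t^+}^tK(t,s)\,\mathcal S\Delta P(s)\d s+\int_{t^+}^t(K-\tilde K)(t,s)\,\mathcal S\tilde P(s)\d s .
\end{multline}
We estimate the last three terms in $L^1(0,L)$, in units of $e^{-ct}\omega(t)$.

The support of $\chi'$ is at a fixed distance from the threshold and from the reset. The interior gradient estimate for the backward equation therefore gives $\|K(t,s)\mathcal Su\|_1\le C(t-s)^{-1/2}\|u\|_1$. So the first integral is at most $C\sqrt h\,\mathsf P$. The interior gradient estimate for the bounded solution $\tilde P$ gives $\|\mathcal S\tilde P(s)\|_\infty\le C(s-t^+)^{-1/2}$. By Lemma \ref{lem:threshold}, the second integral is at most $C\sqrt h\,\mathsf A$.

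In $K\Delta u_0$, the part coming from $\Delta H$ is at most $C\mathsf R+C_*$ by \eqref{eq:core2}. The remaining part nearly cancels the term $\Delta Q\,\1_{y<\ell}$ in \eqref{eq:f}. To see this, start the killed process and the process on the circle from the same point of $(-\ell+2\varepsilon,\ell-2\varepsilon)$, with the same noise. With probability at least $1-C\varepsilon$ they move by less than $\varepsilon$. In that case they coincide, neither is killed, and they can end in $(0,\ell)$ only if $\chi=1$ at the starting point. The other starting points form a set of measure $O(\varepsilon)$. Hence
\[
\big\|K(t,t^+)(\chi\Delta Q^+\1_D)-\1_{y<\ell}\,S_{t-t^+}\Delta Q^+\big\|_{L^1(0,L)}\le C\sqrt\varepsilon\,\|\Delta Q^+\|_2 .
\]
Finally, by \eqref{eq:Q} and Lemma \ref{lem:circle}, $S_{t-t^+}\Delta Q^+$ differs from $\Delta Q(t)$ by at most $Ch^{1/4}\mathsf F$ in our units.

\medskip\noindent\textbf{Step 3. The sharp bound on $\Delta f$.}
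Insert \eqref{eq:top} into \eqref{eq:f}; the sum in \eqref{eq:f} contributes at most $C\mathsf R$. We apply Lemma \ref{lem:threshold} to the first term of \eqref{eq:top}, noting that $|\tilde u_0|\le\gamma(\ell)+C\varepsilon$ within distance $C\varepsilon$ of $\ell$. With \eqref{eq:reduce} we obtain $\Delta f=f_1+f_2$, where $f_1$ is supported within distance $C\varepsilon$ of $\ell$ and
\[
\frac{e^{ct}\|f_1\|_1}{\omega}\le\big(L\gamma(\ell)+o(1)\big)\mathsf A,\qquad
\frac{e^{ct}\|f_2\|_1}{\omega}\le o(1)(\mathsf A+\mathsf F)+C_* .
\]
In the cores and at early times the same holds with $f_1=0$. Adding the two bounds gives $\mathsf F\le C\mathsf A+C_*$. We may therefore drop $\mathsf F$ from the second one.

\medskip\noindent\textbf{Step 4. Conclusion.}
Subtract the identities \eqref{eq:w} for the two solutions. The initial term is $O(e^{-c_0t})$. By Lemma \ref{lem:circle} and H\"older's inequality,
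\[
\int_0^tg_{C\varepsilon}(t-s)\,e^{c(t-s)}\omega(s)\d s\le\int_0^\infty g_{C\varepsilon}+o(1),
\]
and the same integral with $\|\p_y\phi\|_\infty$ in place of $g_{C\varepsilon}$ is at most $C$. Using Step 3, $\omega\ge1$ and \eqref{eq:gain}, we find
\[
e^{ct}|\Delta w(t)|/\omega(t)\le(\Gamma+o(1))\mathsf A+C_*\qquad\text{for }t\le T .
\]
By \eqref{eq:loop} and the periodicity of $\omega$,
\[
\mathsf A\le\lambda e^{cd}(\Gamma+o(1))\,\mathsf A+C_* .
\]
Recall that $\lambda=1+O(h)$ and $\Gamma<1$. We choose $\varepsilon$ and $\beta$ small, independently of $d$, and then $c$ small, so that the coefficient of $\mathsf A$ is less than $1$. Then $\mathsf A$, $\mathsf F$ and $\mathsf P$ are bounded independently of $T$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

It is enough to prove the theorem for small $\varepsilon$, and with $C\varepsilon$ in place of $\varepsilon$. We choose $\delta$, $\eta$ and $h$, in this order, as required in Propositions \ref{prp:trap}, \ref{prp:conc} and \ref{prp:contraction}, and define $\mathcal U$ by \eqref{eq:U}.

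Apply Proposition \ref{prp:contraction} with $\tilde p=p(\cdot,\cdot+d)$ and sum over periods. For $t\notin\{\tau_j\}$, the number $a(t+kd)$ and the function $P(t+kd)\in L^1$ converge to $d$-periodic limits $a_*(t)$ and $P_*(t)$, with error at most $C_*e^{-c(t+kd)}\omega(t)$. Put $p_*(v,t):=P_*(v-V_M-a_*(t),t)$. Integrating \eqref{eq:anew} gives
\begin{equation}\label{eq:count}
b\int_{s-d}^{t-d}N=a(t)-a(s)+\int_s^t(a+V_M)+L\,\#\{j:s<\tau_j\le t\}.
\end{equation}
Hence $N(t+kd)\d t$ converges to a $d$-periodic measure $\nu$, which satisfies \eqref{eq:count} with $a_*$ in place of $a$. Since $P$ is bounded and translations are continuous in $L^1$, this proves point 2.

Away from the $\tau_j$ the convergence of $a$ is locally uniform. So $a_*$ is continuous there, and $\nu$ has no other atoms. The bounds in points 1 and 3 follow from \eqref{eq:count}, \eqref{eq:small} and \eqref{eq:trap}. Point 4 is Proposition \ref{prp:contraction} applied to the two solutions.

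It remains to check that $(p_*,\nu)$ is a pulse train. Fix $s\notin\{\tau_j\}$ and a bounded time interval starting at $s$. In \eqref{eq:SDE}, let $X_t:=V_t+LJ_t-b\nu((s-d,t-d])$. Then $J_t$ is determined by
\[
M_t:=\sup_{s\le r\le t}\big(X_r+b\nu((s-d,r-d])\big).
\]
Thus $J$ and $V$ are nonanticipating functionals of the continuous path $X$, with linear growth, and $\mathrm dX=-V\d t+\sqrt2\d B$. By Girsanov's theorem and Bene\v s' criterion \cite[Section 3.5]{KS}, this equation has a solution, unique in law. Its law has density
\[
\exp\Big(-\frac12\int V\d X-\frac14\int V^2\d t\Big)
\]
with respect to that of $V_s+\sqrt2\,(B-B_s)$.

Let $J^k,V^k,M^k$ be the same functionals for the measure $N(t+kd)\d t$. The cumulative inputs are monotone and converge off the $\tau_j$, so $M_t^k\to M_t$ for $t\notin\{\tau_j\}$. Under the Brownian reference law $M_t$ has no atoms, because $V_s$ has a density. Therefore $J^k_t\to J_t$ and $V^k_t\to V_t$ almost surely. The Girsanov densities then converge in probability, and in $L^1$ because they all have mean $1$. The initial laws $p(\cdot,s+kd)$ also converge in $L^1$.

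We conclude that $V_t$ has law $p_*(\cdot,t)$. The spike counts are bounded in $L^2$ by Lemma \ref{lem:bounds}, so also $\E J_t=\nu((s,t])$. At the times $\tau_j$ we define $p_*$ by right continuity; the Markov property then covers starting times $s=\tau_j$. \qed

\section{Instability of the equilibria}\label{sec:unstable}

We recall the criterion of \cite{CCR}. Let $p_\infty$ be an equilibrium and $\mu=bN_\infty$. Let $q$ solve the linear equation with constant input $\mu$ and initial datum $\p_vp_\infty$, and let $\widehat N_q$ be the Laplace transform of its firing rate. By \cite[Proposition 2.3]{CCR}, $q$ decays exponentially in a space with Gaussian weight. By \cite[Theorem 1.2]{CCR}, $p_\infty$ is linearly stable if and only if all zeros of
\[
\Phi_d(\xi):=1+b\widehat N_q(\xi)e^{-\xi d}
\]
have negative real part. We look for zeros near the frequency at which a neuron goes around the circle.

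\begin{proof}[Proof of Theorem \ref{thm:unstable}]
\textbf{Step 1. A formula for $\Phi_d$.}
Let $\Re\xi>0$, and let $u$ solve $u''+(\mu-v)u'=\xi u$ on $(-\infty,V_F]$, with $u$ and $u'$ of at most exponential growth. Write $[u]:=u(V_F)-u(V_R)$. Testing the equation for $q$ against $e^{-\xi t}u$ gives $\widehat N_q(\xi)[u]=-\int u'p_\infty$. The derivative $u'$ solves the same equation as $u$ with $\xi+1$ in place of $\xi$. Testing the stationary equation against it gives $(\xi+1)\int u'p_\infty=N_\infty[u']$. If $[u]\ne0$ we recover the classical formula (compare \cite{BH})
\begin{equation}\label{eq:Phi}
\Phi_d(\xi)=1-e^{-\xi d}\,\frac{\mu}{1+\xi}\,\frac{[u']}{[u]} .
\end{equation}

\medskip\noindent\textbf{Step 2. Asymptotics for large $\mu$.}
Let $\kappa:=2\pi/L$ and $\xi=i\kappa\mu+z$, with $z$ in a bounded subset of $\{\Re z>0\}$; constants may depend on this subset. Put $x:=\mu-v$, so that $|\xi|\le Cx$ for $v\le V_F$. We look for $u=\exp\int R$, where $R'+R^2+xR=\xi$.

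The function $R_0:=\xi/x-\xi^2/x^3$ solves this equation up to $O(1/x)$. So $Y=R-R_0$ must satisfy $Y'=-(x+2R_0+Y)Y+O(1/x)$. For $C'$ and $\mu$ large, the region $|Y|\le C'x^{-2}$ is invariant as $v$ increases. Starting from $Y=0$ at points tending to $-\infty$ and passing to a limit, we obtain a bounded solution $R=R_0+O(x^{-2})$. On $[V_R,V_F]$ this reads
\[
R(v)=i\kappa+\frac{z+i\kappa v+\kappa^2}{\mu}+O(\mu^{-2}).
\]
Set $\hat z:=z+i\kappa V_M+\kappa^2$, so that $\Re\hat z\ge\kappa^2$. Then $u(V_F)/u(V_R)=1+L\hat z/\mu+O(\mu^{-2})$, and
\[
\frac{[u']}{[u]}=R(V_F)+\frac{[R]}{u(V_F)/u(V_R)-1}=i\kappa\Big(1+\frac1{\hat z}\Big)+O(\mu^{-1}).
\]
By \eqref{eq:Phi},
\begin{equation}\label{eq:limit}
\Phi_d(i\kappa\mu+z)=1-e^{-i\kappa\mu d}e^{-zd}\Big(1+\frac1{\hat z}\Big)+O(\mu^{-1}).
\end{equation}

\medskip\noindent\textbf{Step 3. Existence of an unstable zero.}
Take any sequence of equilibria with $\mu\to\infty$. Along a subsequence, $e^{i\kappa\mu d}\to e^{i\theta}$ for some $\theta\in\R$. The limit of \eqref{eq:limit} vanishes at every fixed point of
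\[
z\mapsto\frac1d\Big(\log\Big(1+\frac1{\hat z}\Big)-i\theta\Big).
\]
Since $\Re(1/\hat z)>0$, this continuous map sends $\{\Re z\ge0\}$ into a bounded subset of $\{\Re z>0\}$. By Brouwer's theorem it has a fixed point with $\Re z>0$. By Hurwitz's theorem, $\Phi_d$ has a zero with positive real part for all large $\mu$ in the subsequence. As the sequence was arbitrary, $\mu_0$ exists.

\medskip\noindent\textbf{Step 4. The case \eqref{eq:driven}.}
In this case $e^{-s^2/2}(e^{sV_F}-e^{sV_R})/s<L$ for all $s>0$. This is clear if $V_F\le0$, and otherwise it follows from $\sinh x<xe^{x^2/6}$. Hence $\mu I(\mu)<L$ for all $\mu$, while $\mu I(\mu)\to L$ as $\mu\to\infty$. So $b_e=L$, and the smallest solution of \eqref{eq:I} tends to infinity as $b\uparrow L$. The first part of the theorem then applies to every equilibrium.
\end{proof}

\end{document}
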